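\documentclass[onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem,cite}

\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\X}{\vect{X}}
\newcommand{\Y}{\vect{Y}}
\newcommand{\Z}{\vect{Z}}
\newcommand{\x}{\vect{x}}
\newcommand{\y}{\vect{y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Rn}{\mathbb{R}_n}
\newcommand{\Vn}{\mathbb{V}_n}
\newcommand{\ind}{\mathbbm{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Dispersion of Sources with Independent Components:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ta\c{s}\c{c}\i{} and Kostina showed that a source with independent, non-identically distributed components, compressed at blocklength $n$ with distortion threshold $d$ and excess-distortion probability $\epsilon$, has minimum rate $R(n,d,\epsilon)=\Rn(d)+\sqrt{\Vn(d)/n}\,Q^{-1}(\epsilon)+O\big(\frac{\log n}{n}\big)$. Here $\Rn(d)$ and $\Vn(d)$ are the $n$th-order rate-distortion function and dispersion. We give a short proof of this theorem in its full generality. The difficult step is a lower bound on the probability of a distortion ball. We obtain it by resampling a few letters of the optimal reproduction to form two words, one below the distortion threshold and one above it. Turning the first into the second letter by letter produces a word just below the threshold, and the Cauchy--Schwarz inequality shows that the resampling costs $O(\log n)$ nats. The argument needs no typical set, proxy measure, sequence-dependent tilt, or local normal approximation. It uses a third moment of the distortion in place of a sixth.
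\end{abstract}

\section{Introduction}

The basic question of rate-distortion theory is how many nats are needed to describe a source to a prescribed accuracy. For long blocks of a memoryless source, Shannon~\cite{shannon} showed that the answer is the rate-distortion function (RDF) $\mathbb{R}(d)$. Extensions to abstract alphabets and to sources with memory are collected in~\cite{berger}. Kolmogorov~\cite{kolmogorov} and Gray~\cite{gray} computed the RDF of stationary and of autoregressive Gaussian sources by reverse water-filling.

At finite blocklength the rate exceeds this limit. Zhang, Yang, and Wei~\cite{ZYW}, Yang and Zhang~\cite{YZ}, and Kontoyiannis~\cite{kontoyiannis} studied the excess through refined estimates of the probability that a random codeword lands near the source sequence. For independent and identically distributed (i.i.d.) sources, Ingber and Kochman~\cite{IK} (finite alphabets) and Kostina and Verd\'u~\cite{KV} (abstract alphabets) found the second-order term under an excess-distortion constraint. Tian and Kostina~\cite{tian19,tian21} did so for the Gauss--Markov source. Ta\c{s}\c{c}\i{} and Kostina~\cite{TK} then proved that
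\begin{equation}\label{eq:main}
R(n,d,\epsilon)=\Rn(d)+\sqrt{\frac{\Vn(d)}{n}}\,Q^{-1}(\epsilon)+O\Big(\frac{\log n}{n}\Big)
\end{equation}
for abstract sources whose components are independent but may have different laws. After decorrelation, this class includes Gaussian sources with memory.

The converse in \eqref{eq:main} takes a few lines. Achievability rests on a refined lossy asymptotic equipartition property (AEP), which compares the probability of a distortion ball with the $d$-tilted information. Its proofs in~\cite{KV,TK} follow the method of~\cite{YZ}: they choose a new exponential tilt for each source sequence, and then control that tilt on a typical set. Other approaches are less general or assume this step. The joint source-channel dispersion bound of Li and Anantharam~\cite{LA} invokes the lossy AEP of~\cite{KV}. Li and Li~\cite{LL} give a derivation by coupling types, for finite alphabets. Tan~\cite{tan} identifies the third-order term as $\frac{\log n}{2n}$ for finite-alphabet i.i.d.\ sources, again with a sequence-dependent tilt.

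In this paper, we prove the lossy AEP, and hence \eqref{eq:main}, by a different and much shorter route. Starting from the optimal reproduction, we redraw each letter with probability of order $\sqrt{\log n/n}$. Keeping only the redraws that lower the distortion by a bounded amount gives a word that is below the threshold with high probability. Keeping only those that raise it by a bounded amount gives a word that is above the threshold. A letter-by-letter path between the two has bounded steps, so it must visit a thin shell just below the threshold. The law of each word on the path has a density with polynomially bounded second moment with respect to the optimal joint law. The shell therefore has at least inverse-polynomial probability for most source sequences, which suffices for \eqref{eq:main}.

Several ingredients are borrowed. The converse, the random-coding bound, and the passage from a shell to a ball are those of~\cite{KV}; see also~\cite{YZ}. Extracting a two-valued component from a random variable is an idea of Kolmogorov in the theory of concentration functions; see~\cite{AGKW}. Changing one coordinate at a time is the hybrid argument~\cite{GM}, and the Cauchy--Schwarz change of measure is standard. Our contribution is to combine these devices into the proof of Lemma~\ref{lem:shell}. We are not aware of an earlier proof of the lossy AEP along these lines.

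Section~\ref{sec:setup} gives the definitions and Section~\ref{sec:main} states the theorem. Sections~\ref{sec:converse} and~\ref{sec:ach} prove the converse and achievability parts. Appendix~\ref{app:BE} states the Berry--Esseen theorem, and Appendix~\ref{app:reg} converts the assumptions of~\cite{TK} into the moment bounds that we use. Apart from the Berry--Esseen theorem and textbook inequalities, the proof quotes only the classical optimality conditions for the RDF (Lemma~\ref{lem:csiszar}).

Boldface letters denote vectors of length $n$. Logarithms are natural, and $Q$ is the standard Gaussian tail function.

\section{Problem Setup}\label{sec:setup}

\subsection{Operational Definitions}

The source block $\X=(X_1,\dots,X_n)$ has independent components $X_i\in\mathcal{X}_i$, and a reproduction $\y$ has components $y_i\in\mathcal{Y}_i$. Given measurable functions $\dist_i\colon\mathcal{X}_i\times\mathcal{Y}_i\to[0,\infty)$, put $\dist(\x,\y)=\frac1n\sum_{i=1}^n\dist_i(x_i,y_i)$. For a threshold $d$, define the signed excess distortion and the distortion ball by
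\begin{equation}
S(\x,\y)\triangleq\sum_{i=1}^n\dist_i(x_i,y_i)-nd,\qquad
\mathcal{B}(\x,d)\triangleq\{\y\colon S(\x,\y)\le0\}.
\end{equation}

\begin{definition}
An $(n,M,d,\epsilon)$ code is an encoder $\mathsf{f}$ with values in $\{1,\dots,M\}$ and a decoder $\mathsf{g}$ for which $\Prob[\dist(\X,\mathsf{g}(\mathsf{f}(\X)))>d]\le\epsilon$. The smallest value of $\frac1n\log M$ among such codes is denoted by $R(n,d,\epsilon)$.
\end{definition}

\subsection{Informational Definitions}

The $n$th-order RDF is
\begin{equation}\label{eq:rdf}
\Rn(d)\triangleq\inf_{P_{\Y|\X}\colon\E[\dist(\X,\Y)]\le d}\ \frac1nI(\X;\Y).
\end{equation}
We work under the standing restrictions of~\cite{TK}:
\begin{enumerate}[label=(\Roman*)]
\item \label{res:unique} The infimum in \eqref{eq:rdf} has a unique minimizer $P_{\Y^\ast|\X}$.
\item \label{res:dmin} $d>d_{\min}\triangleq\inf\{u\colon\limsup_{n\to\infty}\Rn(u)<\infty\}$.
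\end{enumerate}
As in~\cite{KV,TK}, $\Rn$ is differentiable at $d$, and $\lambda_n^\ast\triangleq-\Rn'(d)$. The $d$-tilted information and the $n$th-order dispersion are
\begin{equation}
\jmath(\x,d)\triangleq-\log\int e^{-\lambda_n^\ast S(\x,\y)}\,dP_{\Y^\ast}(\y),\qquad
\Vn(d)\triangleq\frac1n\Var[\jmath(\X,d)].
\end{equation}

\begin{lemma}[Csisz\'ar~\cite{csiszar}; see {\cite[Sec.~II]{KV}}]\label{lem:csiszar}
In the setting above, suppose that $\lambda_n^\ast>0$. Then $\E[\dist(\X,\Y^\ast)]=d$, $\E[\jmath(\X,d)]=n\Rn(d)$, and
\begin{align}
\frac{dP_{\Y^\ast|\X=\x}}{dP_{\Y^\ast}}(\y)&=e^{\jmath(\x,d)-\lambda_n^\ast S(\x,\y)}&&\text{almost everywhere},\label{eq:density}\\
\E\big[e^{\jmath(\X,d)-\lambda_n^\ast S(\X,\y)}\big]&\le1&&\text{for every }\y.\label{eq:dual}
\end{align}
\end{lemma}

The kernel $\prod_iP_{Y_i^\ast|X_i}$ has the same expected distortion as $P_{\Y^\ast|\X}$. Because the $X_i$ are independent, its mutual information $\sum_iI(X_i;Y_i^\ast)$ is at most $I(\X;\Y^\ast)$. By~\ref{res:unique} the two kernels coincide, so the pairs $(X_i,Y_i^\ast)$ are independent. Write
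\begin{equation}
D_i\triangleq\dist_i(X_i,Y_i^\ast),\qquad d_i\triangleq\E[D_i].
\end{equation}
Then $\jmath(\x,d)=\sum_i\jmath(x_i,d_i)$, where $\jmath(x_i,d_i)\triangleq-\lambda_n^\ast d_i-\log\E[e^{-\lambda_n^\ast\dist_i(x_i,Y_i^\ast)}]$. All these quantities may depend on $n$.

Two more objects are needed to state the assumptions. The first is the family of tilted moments
\begin{equation}
\bar\dist_{i,j}(x,\lambda)\triangleq\frac{\E\big[\dist_i^j(x,Y_i^\ast)\,e^{-\lambda\dist_i(x,Y_i^\ast)}\big]}{\E\big[e^{-\lambda\dist_i(x,Y_i^\ast)}\big]},\qquad\lambda\ge0,
\end{equation}
where the expectations are under $P_{Y_i^\ast}$. The second is the RDF with the output law held fixed at $P_{\Y^\ast}$:
\begin{equation}
\Rn(\X,\Y^\ast,u)\triangleq\inf_{P_{\Z|\X}\colon\E[\dist(\X,\Z)]\le u}\ \frac1nD_{\mathrm{KL}}(P_{\Z|\X}\|P_{\Y^\ast}|P_{\X}).
\end{equation}

\section{Main Results}\label{sec:main}

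The regularity assumptions of~\cite{TK} ask for positive finite constants $\kappa_0,\kappa_1,K_0,K_1,K_2$ such that, for all sufficiently large $n$:
\begin{enumerate}[label=(\roman*)]
\item \label{as:disp} $\Vn(d)\ge\kappa_0$.
\item \label{as:third} $\frac1n\sum_{i=1}^n\E\big[|\jmath(X_i,d_i)-\E[\jmath(X_i,d_i)]|^3\big]<K_0$.
\item \label{as:sixth} $\lambda_n^\ast\ge\kappa_1$ and $\frac1n\sum_{i=1}^n\E\big[\bar\dist_{i,6}(X_i,\lambda_n^\ast-\kappa_1)\big]\le K_1$.
\item \label{as:curv} $\Rn''(\X,\Y^\ast,d)<K_2$, where the derivative is in the last argument.
\end{enumerate}

\begin{theorem}[Gaussian approximation, {\cite[Thm.~1]{TK}}]\label{thm:main}
Let the source have independent components and let the distortion be separable. Under restrictions \ref{res:unique}--\ref{res:dmin} and assumptions \ref{as:disp}--\ref{as:curv}, for each $\epsilon\in(0,1)$,
\begin{equation*}
R(n,d,\epsilon)=\Rn(d)+\sqrt{\frac{\Vn(d)}{n}}\,Q^{-1}(\epsilon)+O\Big(\frac{\log n}{n}\Big).
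\end{equation*}
\end{theorem}

\textit{Remarks on assumptions:} Restriction~\ref{res:dmin} and assumptions \ref{as:sixth}--\ref{as:curv} enter our proof only through the next lemma, which is proved in Appendix~\ref{app:reg}.

\begin{lemma}\label{lem:reg}
Under the hypotheses of Theorem~\ref{thm:main}, there are positive finite constants $L,T,v$ such that, for all sufficiently large $n$,
\begin{equation}\label{eq:reg}
0<\lambda_n^\ast\le L,\qquad
\frac1n\sum_{i=1}^n\E[D_i^3]\le T,\qquad
\frac1n\sum_{i=1}^n\E\big[\Var[D_i|X_i]\big]\ge v.
\end{equation}
\end{lemma}

Thus the theorem holds with \eqref{eq:reg} in place of \ref{as:sixth}--\ref{as:curv}. Moreover, the proof treats one blocklength at a time, and its constants depend only on $\epsilon,\kappa_0,K_0,L,T,v$. The laws of the components may therefore change with $n$.

\subsection{Gaussian Sources with Memory}

To illustrate \eqref{eq:reg}, we derive a version of~\cite[Cor.~2]{TK} with a single condition on the spectrum.

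\begin{corollary}
Let $\X$ be a zero-mean Gaussian vector with covariance eigenvalues $\sigma_{n,i}^2>0$, under mean-squared error. Fix $d>0$, and let $\theta_n$ satisfy $d=\frac1n\sum_id_i$ with $d_i=\min(\theta_n,\sigma_{n,i}^2)$. Suppose that, for some $\eta>0$ and all large $n$, at least $\eta n$ eigenvalues exceed $(1+\eta)\theta_n$. Then \eqref{eq:main} holds with
\begin{equation}
\Rn(d)=\frac1{2n}\sum_{i=1}^n\log\frac{\sigma_{n,i}^2}{d_i},\qquad
\Vn(d)=\frac1{2n}\sum_{i=1}^n\frac{d_i^2}{\theta_n^2}.
\end{equation}
\end{corollary}

\begin{proof}
Rotations preserve the distortion, so we may take the covariance to be diagonal. The hypothesis gives $d\le\theta_n\le d/\eta$. By reverse water-filling~\cite[Thm.~10.3.3]{CT}, $\lambda_n^\ast=1/(2\theta_n)$ and $X_i=Y_i^\ast+N_i$, where $Y_i^\ast$ is Gaussian and $N_i\sim\mathcal{N}(0,d_i)$ is independent of it. Gaussian integration gives
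\begin{equation*}
\jmath(x_i,d_i)=\frac{d_i}{2\theta_n}\Big(\frac{x_i^2}{\sigma_{n,i}^2}-1\Big)+\frac12\log\frac{\sigma_{n,i}^2}{d_i},\qquad
\E[D_i^3]=15d_i^3,\qquad
\E\big[\Var[D_i|X_i]\big]=2d_i^2\Big(1-\frac{d_i^2}{\sigma_{n,i}^4}\Big).
\end{equation*}
These formulas yield the stated $\Rn(d)$ and $\Vn(d)$, as well as \ref{as:disp}, \ref{as:third}, and \eqref{eq:reg}.
\end{proof}

The result of~\cite{TK} for autoregressive sources also needs an estimate on the convergence of the eigenvalues, which we do not revisit.

\subsection{Discussion}

Given $\X=\x$, the mean of $S(\x,\Y^\ast)$ is not zero. One must allow for offsets of order $\sqrt{n\log n}$, and at that distance the Gaussian mass of a bounded interval is smaller than the Berry--Esseen error. This is why~\cite{KV,TK} recenter the sum by a tilt that depends on $\x$. In~\cite{TK}, recentering requires a proxy measure, a typical set defined by five inequalities, estimates on three derivatives of the tilted information, and a conditional normal approximation. A separate argument, using Bernstein's inequality, then compares the new tilt with the original one.

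Our proof replaces all of these steps by Lemma~\ref{lem:shell}. The two perturbations used there do not depend on the realized sequence, and the Berry--Esseen theorem is applied only to tails of unconditional sums. The price is a crude coefficient of $\log n$. Theorem~\ref{thm:main} does not specify this coefficient, and we make no attempt to reach the sharp value that~\cite{tan} obtains for finite alphabets.

\section{Converse}\label{sec:converse}

Both parts of the proof use the approximate quantile
\begin{equation}
\gamma_n(u)\triangleq n\Rn(d)+\sqrt{n\Vn(d)}\,Q^{-1}(u),\qquad0<u<1.
\end{equation}
By \ref{as:disp}, \ref{as:third}, and Theorem~\ref{thm:BE} in Appendix~\ref{app:BE},
\begin{equation}\label{eq:quantile}
\big|\Prob[\jmath(\X,d)>\gamma_n(u)]-u\big|\le\frac{B}{\sqrt n},\qquad B\triangleq\frac{K_0}{\kappa_0^{3/2}}.
\end{equation}
Jensen's inequality gives $\Vn(d)\le K_0^{2/3}$, and $Q^{-1}$ is Lipschitz near $\epsilon$. Hence
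\begin{equation}\label{eq:shift}
\gamma_n\big(\epsilon+O(n^{-1/2})\big)=\gamma_n(\epsilon)+O(1).
\end{equation}

\begin{proof}[Proof of the converse part of Theorem~\ref{thm:main}]
The argument is that of~\cite[Thm.~7]{KV}. Let $\y_1,\dots,\y_M$ be the codewords of an $(n,M,d,\epsilon)$ code. For every $\gamma$, Markov's inequality and \eqref{eq:dual} give
\begin{equation}
\Prob[\jmath(\X,d)>\gamma]\le\epsilon+\sum_{m=1}^M\Prob[\jmath(\X,d)>\gamma,\ S(\X,\y_m)\le0]\le\epsilon+Me^{-\gamma}.
\end{equation}
Take $\gamma=\gamma_n\big(\epsilon+\frac{B+1}{\sqrt n}\big)$. By \eqref{eq:quantile}, the left side is at least $\epsilon+n^{-1/2}$. Therefore, by \eqref{eq:shift},
\begin{equation*}
\log M\ge\gamma-\tfrac12\log n=\gamma_n(\epsilon)-\tfrac12\log n+O(1).\qedhere
\end{equation*}
\end{proof}

\section{Achievability}\label{sec:ach}

With $T$ and $v$ as in \eqref{eq:reg}, set
\begin{equation}
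b\triangleq\frac{2T}{v},\qquad A\triangleq\frac{32\,T^{8/3}}{v^4}.
\end{equation}
Achievability will follow from random coding and the next lemma, which corresponds to~\cite[Lem.~2]{KV} and to the lossy AEP of~\cite{TK}.

\begin{lemma}[Lossy AEP]\label{lem:aep}
Suppose that \eqref{eq:reg} holds. There is a constant $K$ such that, for all sufficiently large $n$,
\begin{equation}
\Prob\Big[\log\frac1{P_{\Y^\ast}(\mathcal{B}(\X,d))}>\jmath(\X,d)+(A+3)\log n+Lb\Big]\le\frac K{\sqrt n}.
\end{equation}
\end{lemma}

We deduce it from a bound on the probability that the optimal test channel hits a shell of width $b$:
\begin{equation}
q(\x)\triangleq\Prob\big[-b<S(\X,\Y^\ast)\le0\,\big|\,\X=\x\big].
\end{equation}

\begin{lemma}[Shell probability]\label{lem:shell}
Suppose that \eqref{eq:reg} holds. There are $K$ and $n_0$, depending only on $T$ and $v$, such that for $n\ge n_0$,
\begin{equation}
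\Prob\big[q(\X)<n^{-A-3}\big]\le\frac K{\sqrt n}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Y$ for $\Y^\ast$. Put $t\triangleq\sqrt{A\log n/n}$, and take $n$ so large that $0<t\le\frac12$.

\smallskip
\emph{Step 1: Two perturbed reproductions.} Independently for each $i$, let $Y_i'$ be a conditionally independent copy of $Y_i$ given $X_i$, and let $\xi_i$ be an independent Bernoulli$(t)$ variable. Put $\Delta_i\triangleq\dist_i(X_i,Y_i')-\dist_i(X_i,Y_i)$ and define
\begin{equation}
Y_i^\pm\triangleq\begin{cases}Y_i'&\text{if }\xi_i=1\text{ and }0<\pm\Delta_i\le b,\\Y_i&\text{otherwise,}\end{cases}
\qquad D_i^\pm\triangleq\dist_i(X_i,Y_i^\pm).
\end{equation}
By construction,
\begin{equation}\label{eq:step}
0\le D_i^+-D_i^-\le b.
\end{equation}
Every measurable $f\ge0$ satisfies
\begin{equation*}
(1-\xi_i)f(X_i,Y_i)\le f(X_i,Y_i^\pm)\le f(X_i,Y_i)+\xi_if(X_i,Y_i').
\end{equation*}
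Since $(X_i,Y_i')$ has the same law as $(X_i,Y_i)$, taking expectations gives
\begin{equation}\label{eq:close}
(1-t)\,\E[f(X_i,Y_i)]\le\E[f(X_i,Y_i^\pm)]\le(1+t)\,\E[f(X_i,Y_i)].
\end{equation}

\smallskip
\emph{Step 2: They lie on opposite sides of the threshold.} The variable $\Delta_i$ is symmetric, with $\E[\Delta_i^2]=2\E[\Var[D_i|X_i]]$ and $\E[|\Delta_i|^3]\le2\E[D_i^3]$. Also, $u\ind\{u\le b\}\ge u^2/b-u^3/b^2$ for all $u\ge0$. Since $\E[S(\X,\Y)]=0$, \eqref{eq:reg} gives
\begin{equation}\label{eq:drift}
\pm\E[S(\X,\Y^\pm)]=\frac t2\sum_{i=1}^n\E\big[|\Delta_i|\ind\{|\Delta_i|\le b\}\big]\ge tn\Big(\frac vb-\frac T{b^2}\Big)=\frac{tnv^2}{4T}.
\end{equation}
Next, \eqref{eq:close} and the identity $\Var[W]=\min_c\E[(W-c)^2]$ give $\frac12\Var[D_i]\le\Var[D_i^\pm]\le2\E[D_i^2]$. Similarly, as $D_i^\pm\ge0$, we have $\E[|D_i^\pm-\E D_i^\pm|^3]\le2\E[(D_i^\pm)^3]\le4\E[D_i^3]$. Summing over $i$ and using \eqref{eq:reg},
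\begin{equation}\label{eq:moments}
\frac{nv}2\le\Var[S(\X,\Y^\pm)]\le2nT^{2/3},\qquad\sum_{i=1}^n\E\big[|D_i^\pm-\E D_i^\pm|^3\big]\le4nT.
\end{equation}
By \eqref{eq:drift} and \eqref{eq:moments}, the mean of $\pm S(\X,\Y^\pm)$ is at least $t\sqrt{n/A}=\sqrt{\log n}$ times its standard deviation. Since $Q(\sqrt{\log n})\le n^{-1/2}$, Theorem~\ref{thm:BE} yields
\begin{equation}\label{eq:sides}
\Prob[S(\X,\Y^-)>0]+\Prob[S(\X,\Y^+)\le0]\le\frac{K'}{\sqrt n},\qquad K'\triangleq2+8T\Big(\frac2v\Big)^{3/2}.
\end{equation}

\smallskip
\emph{Step 3: A path between them meets the shell.} For $0\le k\le n$, let
\begin{equation}
\Z^k\triangleq(Y_1^+,\dots,Y_k^+,Y_{k+1}^-,\dots,Y_n^-),
\end{equation}
so that $\Z^0=\Y^-$ and $\Z^n=\Y^+$. By \eqref{eq:step}, $S(\X,\Z^k)$ increases with $k$ in steps of at most $b$. If $S(\X,\Y^-)\le0<S(\X,\Y^+)$, then the last $k$ with $S(\X,\Z^k)\le0$ satisfies $k<n$ and $S(\X,\Z^k)>-b$. Define
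\begin{equation}
\mathcal{F}\triangleq\big\{(\x,\y)\colon q(\x)<n^{-A-3},\ -b<S(\x,\y)\le0\big\}.
\end{equation}
Then \eqref{eq:sides} and the union bound give
\begin{equation}\label{eq:union}
\Prob\big[q(\X)<n^{-A-3}\big]\le\frac{K'}{\sqrt n}+\sum_{k=0}^{n-1}\Prob[(\X,\Z^k)\in\mathcal{F}].
\end{equation}

\smallskip
\emph{Step 4: Return to the optimal law.} By the definition of $q$,
\begin{equation}
\Prob[(\X,\Y)\in\mathcal{F}]=\E\big[q(\X)\ind\{q(\X)<n^{-A-3}\}\big]\le n^{-A-3}.
\end{equation}
By \eqref{eq:close}, the law of $(X_i,Y_i^\pm)$ has a density with respect to that of $(X_i,Y_i)$ that takes values in $[1-t,1+t]$. This density has mean $1$, so its second moment is at most $1+t^2$. For each fixed $k$, the pairs $(X_i,Z_i^k)$ are independent. Hence the density of $(\X,\Z^k)$ with respect to $(\X,\Y)$ has second moment at most $(1+t^2)^n\le e^{nt^2}=n^A$. The Cauchy--Schwarz inequality now gives
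\begin{equation}
\Prob[(\X,\Z^k)\in\mathcal{F}]\le\sqrt{n^A\,\Prob[(\X,\Y)\in\mathcal{F}]}\le n^{-3/2}.
\end{equation}
Substituting into \eqref{eq:union} proves the lemma with $K=K'+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:aep}]
On the shell, the density in \eqref{eq:density} is at most $e^{\jmath(\x,d)+Lb}$, and the shell is contained in $\mathcal{B}(\x,d)$. Thus
\begin{equation}
q(\x)\le e^{\jmath(\x,d)+Lb}\,P_{\Y^\ast}(\mathcal{B}(\x,d))
\end{equation}
for almost every $\x$, and Lemma~\ref{lem:shell} gives the claim.
\end{proof}

\begin{proof}[Proof of the achievability part of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reg}, \eqref{eq:reg} holds for large $n$. Put
\begin{equation}
\gamma\triangleq\gamma_n\Big(\epsilon-\frac{B+K+1}{\sqrt n}\Big),\qquad
M_0\triangleq n^{A+4}e^{\gamma+Lb},\qquad M\triangleq\lceil M_0\rceil.
\end{equation}
By \eqref{eq:quantile} and Lemma~\ref{lem:aep}, we have $M_0\,P_{\Y^\ast}(\mathcal{B}(\X,d))\ge n$ outside an event of probability at most $\epsilon-n^{-1/2}$. In particular, $M_0\ge1$, so $M\le2M_0$.

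Draw $M$ codewords independently from $P_{\Y^\ast}$, and encode $\X$ by a codeword of least distortion. Averaged over the codebook, the excess-distortion probability is
\begin{equation}
\E\big[(1-P_{\Y^\ast}(\mathcal{B}(\X,d)))^M\big]\le\epsilon-n^{-1/2}+e^{-n}\le\epsilon.
\end{equation}
Some codebook therefore gives an $(n,M,d,\epsilon)$ code. By \eqref{eq:shift},
\begin{equation*}
nR(n,d,\epsilon)\le\log M\le\gamma_n(\epsilon)+(A+4)\log n+O(1).\qedhere
\end{equation*}
\end{proof}

\section{Conclusion}

We have reproved the Gaussian approximation of Ta\c{s}\c{c}\i{} and Kostina (Theorem~\ref{thm:main}) under its original hypotheses. An $O(\log n)$ remainder in the log code size tolerates a polynomial loss in the probability of a distortion ball. With that much room, a discrete intermediate-value argument can replace the analysis of a sequence-dependent tilt. All it asks of the optimal test channel is that the distortion have a bounded average third moment and an average conditional variance bounded away from zero.

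\appendices

\section{Berry--Esseen Theorem}\label{app:BE}

\begin{theorem}[see~\cite{shevtsova}]\label{thm:BE}
Let $W_1,\dots,W_n$ be independent zero-mean random variables with finite third moments, and let $\sigma^2=\sum_i\E[W_i^2]>0$. For every real $u$,
\begin{equation}
\bigg|\Prob\Big[\sum_{i=1}^nW_i>u\sigma\Big]-Q(u)\bigg|\le\frac1{\sigma^3}\sum_{i=1}^n\E[|W_i|^3].
\end{equation}
The same bound holds with $\ge$ in place of $>$.
\end{theorem}

\section{Regularity Conditions: Proof of Lemma~\ref{lem:reg}}\label{app:reg}

The facts below are standard~\cite{YZ,KV,TK}; we include their proofs for completeness. Write $\lambda=\lambda_n^\ast$. By \eqref{eq:density} and the independence of the pairs $(X_i,Y_i^\ast)$, we have $\E[D_i^j|X_i]=\bar\dist_{i,j}(X_i,\lambda)$.

\subsection{The slope}

Assumption~\ref{as:sixth} gives $\lambda>0$. Fix $d_0\in(d_{\min},d)$. By convexity, $\lambda(d-d_0)\le\Rn(d_0)$, and the right side is bounded for large $n$ by the definition of $d_{\min}$.

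\subsection{The third moment}

For $W\ge0$ and $s\ge0$, Chebyshev's association inequality gives $\E[W^je^{-sW}]\le\E[W^j]\,\E[e^{-sW}]$. Applied under a tilted law, this shows that $\bar\dist_{i,j}(x,\cdot)$ is nonincreasing. Hence~\ref{as:sixth} implies $\frac1n\sum_i\E[D_i^6]\le K_1$, and we may take $T=\sqrt{K_1}$.

\subsection{The conditional variance}

Fix $n$, and put $v_n\triangleq\frac1n\sum_i\E[\Var[D_i|X_i]]$ and $\rho(u)\triangleq\Rn(\X,\Y^\ast,u)$. We have $\rho(d)=\Rn(d)$, because $D_{\mathrm{KL}}(P_{\Z|\X}\|P_{\Y^\ast}|P_{\X})\ge I(\X;\Z)$, with equality for the optimal kernel. For $s\ge0$, define
\begin{equation}
\psi(s)\triangleq\frac1n\E\Big[\log\E\big[e^{-sS(\X,\Y^\ast)}\big|\X\big]\Big]=sd+\frac1n\sum_{i=1}^n\E\big[\log\E[e^{-sD_i}|X_i]\big].
\end{equation}
The second derivative of $s\mapsto\log\E[e^{-sD_i}|X_i]$ is a tilted variance. It equals $\Var[D_i|X_i]$ at $s=0$, and it lies between $0$ and $\bar\dist_{i,2}(X_i,\lambda+s)\le\E[D_i^2|X_i]$. Taylor's theorem, dominated convergence, and $\sum_i\E[D_i]=nd$ therefore give
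\begin{equation}\label{eq:psi}
\psi(s)=\tfrac12v_ns^2+o(s^2),\qquad s\downarrow0.
\end{equation}

For any kernel $P_{\Z|\X}$, the Donsker--Varadhan inequality and \eqref{eq:density} give
\begin{align*}
D_{\mathrm{KL}}(P_{\Z|\X=\x}\|P_{\Y^\ast})
&\ge-(\lambda+s)\,\E[S(\X,\Z)|\X=\x]-\log\int e^{-(\lambda+s)S(\x,\y)}\,dP_{\Y^\ast}(\y)\\
&=-(\lambda+s)\,\E[S(\X,\Z)|\X=\x]+\jmath(\x,d)-\log\E\big[e^{-sS(\X,\Y^\ast)}\big|\X=\x\big].
\end{align*}
Average over $\x$ and minimize over kernels with $\E[\dist(\X,\Z)]\le d-h$. For every real $h$ and every $s\ge0$, this yields
\begin{equation}\label{eq:legendre}
\rho(d-h)\ge\rho(d)+(\lambda+s)h-\psi(s).
\end{equation}
Taking $s=0$ shows that $\rho'(d)=-\lambda$. Now take $s=K_2h$ and let $h\downarrow0$. Comparing the terms of order $h^2$ in \eqref{eq:legendre}, by means of \eqref{eq:psi}, gives $\rho''(d)\ge2K_2-K_2^2v_n$. Since $\rho''(d)<K_2$ by~\ref{as:curv}, we conclude that $v_n>1/K_2$. Thus we may take $v=1/K_2$, and Lemma~\ref{lem:reg} is proved.\hfill$\square$

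\end{document}
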